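\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\fpr}{fpr}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\VV}{\mathfrak V}
\newcommand{\CC}{\mathcal C}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Invariable generation in varieties of profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kantor, Lubotzky and Shalev asked whether finitely generated prosoluble groups, and finitely generated soluble profinite groups, are invariably generated by finite sets. We answer the corresponding question for every variety $\VV$ of finite groups: all finitely generated pro-$\VV$ groups are finitely invariably generated if and only if the soluble groups in $\VV$ have bounded Fitting length. The main step is to show that every finite soluble group of large Fitting length has a direct power containing a $2$-generated subgroup that needs many invariable generators.
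\end{abstract}

\maketitle

\section{Introduction}

Elements $w_1,\dots,w_t$ of a group $G$ \emph{invariably generate} $G$ if they generate it however each of them is replaced by a conjugate \cite{dixon}. For profinite groups generation is understood topologically. We write $d_I(G)$ for the least possible $t$, and call $G$ \emph{FIG} if $d_I(G)$ is finite. The least number of generators of $G$ is denoted by $d(G)$.

Which finitely generated profinite groups are FIG? Kantor, Lubotzky and Shalev \cite{kls2} showed that pronilpotent groups are, and so are the profinite completions of arithmetic groups with the congruence subgroup property, whereas non-abelian free profinite groups are not. Their Problems 4 and 5 ask about prosoluble groups and about soluble profinite groups. Detomi and Lucchini \cite{dl} solved both. They proved that the free prosoluble group of rank $d\ge2$ is not FIG, and that $d_I$ equals $l(d-1)+1$ for the free soluble profinite group of rank $d$ and derived length $l$, and $2d-1$ for the free prosupersoluble group.

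Most of these are statements about a particular \emph{variety of finite groups}, that is, a class closed under subgroups, quotients and finite direct products. We settle the question for all varieties, soluble or not.

\begin{thm}\label{main}
For a variety $\VV$ of finite groups the following are equivalent.
\begin{enumerate}
\item Every finitely generated pro-$\VV$ group is FIG.
\item The free pro-$\VV$ group of rank $2$ is FIG.
\item The soluble groups in $\VV$ have bounded Fitting length.
\end{enumerate}
If they hold, there is a constant $c=c(\VV)$ such that $d_I(G)\le c\,d(G)$ for every finitely generated pro-$\VV$ group $G$.
\end{thm}

For instance, the free pro-$\{p,q\}$ group of rank $2$ is not FIG for any distinct primes $p,q$, and neither is the free group of rank $2$ in the variety of soluble groups with abelian Sylow subgroups.

The main implication is (2)$\Rightarrow$(3), which has the following uniform version.

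\begin{thm}\label{lower}
There is a polynomial $f$ with the following property. If a variety $\VV$ contains a soluble group of Fitting length $h$, and the free pro-$\VV$ group of rank $2$ is invariably generated by $t$ elements, then $h\le f(t)$.
\end{thm}

Take for $\VV$ the variety generated by a finite soluble group $G$ of Fitting length $h$. The theorem then says that some direct power of $G$ has a $2$-generated subgroup $K$ with $h\le f(d_I(K))$. We have not tried to optimize the degree of $f$.

The construction in \cite{dl} adjoins at each step a regular module in a new, large characteristic. In an arbitrary variety neither the primes nor the modules can be chosen, and we must work with the chief factors of the given group. We evaluate the invariable generators at a random generating pair of $G$, and attach to a chief factor a number between $0$ and a bound depending on $t$. This number measures how often small powers of the generators act trivially on pieces of the factor. We show that from any chief factor one can move a bounded distance up the lower Fitting series and increase this number by a definite amount. The proof uses ideas of Hall and Higman \cite{hh}, but not the classification of finite simple groups.

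\

The implication (3)$\Rightarrow$(1) does use the classification. It rests on the following bound, where $h^*(G)$ is the length of the generalized Fitting series of $G$.

\begin{thm}\label{upper}
For every $r$ there is a constant $c(r)$ such that $d_I(G)\le c(r)\,d(G)\,h^*(G)$ for every finite group $G$ with no section isomorphic to $\Alt(r)$.
\end{thm}

A finitely generated linear group is FIG only if it is virtually soluble \cite[Theorem 1.1]{kls2}. The second part of the next corollary shows that there is no such restriction in the profinite case.

\begin{cor}\label{powers}
Let $G$ be a profinite group. All finitely generated closed subgroups of Cartesian powers of $G$ are FIG if and only if the finite soluble continuous sections of $G$ have bounded Fitting length. In particular, if $R$ is a commutative profinite ring, then every finitely generated closed subgroup of $\GL_n(R)$ is FIG.
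\end{cor}

\section{Preliminaries}

We refer to \cite{rz} for profinite groups. A profinite group is invariably generated by $t$ elements if and only if all its finite continuous quotients are (see \cite[Section 2]{dl}). Groups act on the right, and $\fpr(g,\Omega)$ is the proportion of the points of a finite set $\Omega$ fixed by $g$. We use without comment that a soluble permutation group of degree $n$ has Fitting length at most $n$. We also use that a non-trivial affine transformation of a finite vector space fixes at most half of the points; this applies to the elements of a soluble primitive permutation group.

The first lemma is a cohomological form of the lifting criterion of Detomi and Lucchini \cite[Proposition 8]{dl2}.

\begin{lemma}\label{local}
Let $F$ be the free pro-$\VV$ group of rank $2$, and suppose that $w_1,\dots,w_t$ invariably generate $F$. Let $\pi$ be an epimorphism from $F$ onto a finite soluble group $G$, and let $V$ be a non-central chief factor of $G$, of dimension $n$ over $\FF_p$. Then $\dim Z^1(F,V)=2n$, and a cocycle $\delta$ with $\delta(w_i)\in V(\pi(w_i)-1)$ for all $i$ is a coboundary.
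\end{lemma}

\begin{proof}
Write $V=Y/Y_0$ and $K=G/C_G(V)$. The fibre product of two copies of $G/Y_0$ over $G/Y$ is $V\rtimes G/Y_0$, so $V\rtimes K\in\VV$. Cocycles correspond to homomorphisms $F\to V\rtimes K$ lifting $F\to K$, and their values on the two free generators are therefore arbitrary.

If $\delta$ is as in the statement, the image of each $w_i$ is conjugate to an element of $K$. Hence the homomorphism is not surjective, and its image is a complement to $V$. In the soluble primitive group $V\rtimes K$ all complements are conjugate, so $\delta$ is a coboundary.
\end{proof}

\begin{lemma}\label{average}
Let $X$ be an irreducible module for a finite group $G$, let $\Omega$ be a transitive $G$-set, and let $B_\omega$, $\omega\in\Omega$, be non-zero subspaces of $X$ with $B_{\omega g}=B_\omega g$. If a subspace $Z$ contains $B_\omega$ for a proportion $\mu$ of the points $\omega$, then $\dim Z\ge\mu\dim X$.
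\end{lemma}

\begin{proof}
Choose a basis $\lambda_1,\dots,\lambda_n$ of $X$ inside $\bigcup_\omega B_\omega$. For a random $g\in G$, each $\lambda_ig$ lies in $Z$ with probability at least $\mu$. So for some $g$ at least $\mu n$ of these independent vectors lie in $Z$.
\end{proof}

\begin{lemma}\label{classtwo}
Let $E$ be a normal subgroup of class at most $2$ of a finite linear group. Suppose that an element $g$ of the group fixes a vector $\lambda$, and fixes $\lambda e$ for more than three quarters of the elements $e\in E$. Then $[E,g]$ fixes $\lambda$.
\end{lemma}

\begin{proof}
Let $S=\{e\in E:\lambda eg=\lambda e\}$ and $c(e)=ege^{-1}g^{-1}$. Then $c(e)\in C_E(\lambda)$ for $e\in S$. We have $c(ef)=z(e,f)c(f)c(e)$, where $z(e,f)=ec(f)e^{-1}c(f)^{-1}$ is central in $E$ and is a homomorphism in $e$.

Fix $f\in S$. For more than half of the $e\in E$ both $e$ and $ef$ lie in $S$, and then $z(e,f)\in C_E(\lambda)$. The elements $e$ with the last property form a subgroup, so it holds for all $e$. As $E=SS$, all the values of $c$ lie in $C_E(\lambda)$, and they generate $[E,g]$.
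\end{proof}

\begin{lemma}\label{primitive}
Let $r\ge2$. An element $g$ of a soluble primitive permutation group $P$ that fixes at least $1/r$ of the points lies in a normal subgroup of Fitting length at most $2r^4$.
\end{lemma}

\begin{proof}
We first recall why a non-trivial element $x$ of a soluble primitive linear group $P_1$ on a finite space $A_1$ satisfies $|A_1:C_{A_1}(x)|\ge|A_1|^{1/4}$. Let $U$ be a maximal abelian normal subgroup of $P_1$. Its non-trivial elements fix no non-zero vector. The Fitting subgroup $C$ of $C_{P_1}(U)$ has centre $U$ and is self-centralizing in $C_{P_1}(U)$. It has class at most $2$, because the abelian normal subgroup $C'\cap Z_2(C)$ lies in $U$. Hence some element of the form $x$, $[u,x]$, $[c,x]$ or $[c',[c,x]]$ is a non-trivial element of $U$. This is a product of at most four conjugates of $x^{\pm1}$, and the inequality follows.

Now write $P=A\rtimes P_0$ and assume, as we may, that $1\ne g\in P_0$, so that $|A:C_A(g)|\le r$. Write $A=\bigoplus_{\sigma\in\Sigma}A_\sigma$, where $P_0$ permutes the summands transitively and the stabilizer of a summand acts primitively on it. If $g$ moves $s$ summands, then $|A_\sigma|^{s/2}\le r$, so $s\le2\log_2r$. Whether $s>0$ or $s=0$, we obtain $|A_\sigma|\le r^4$.

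Take a maximal chain of block systems on $\Sigma$, and let $\Sigma'$ be the finest one on which $g$ acts trivially. Let $b$ be the size of its blocks. If $b>1$, then in some block $g$ moves at least half of the blocks of the next system, so $b\le2s$. The kernel $K$ of $P_0$ on $\Sigma'$ contains $g$ and has Fitting length at most $r^4+4\log_2r$. The subgroup $AK$ is as required.
\end{proof}

\section{Proof of Theorem \ref{lower}}

Let $F$ be the free pro-$\VV$ group of rank $2$, invariably generated by $w_1,\dots,w_t$. Let $G\in\VV$ be soluble of Fitting length $h$. Every finite soluble group has a $2$-generated subgroup of the same Fitting length \cite{cfh}, so we assume that $d(G)\le2$. Put $N_1=G$ and $N_{j+1}=\gamma_\infty(N_j)$. Then $N_h\neq1=N_{h+1}$.

We fix the constants
\begin{gather*}
\eta=\frac1{4t},\qquad M=\frac2{\eta^3},\qquad \varepsilon=\frac{\eta^2}{M^3},\qquad J=tM,\\
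r=\frac{240J}{\varepsilon},\qquad L=2r^4,\qquad C=r(L+r)+r+2 .
\end{gather*}
The numbers $M$, $1/\varepsilon$, $J$, $r$, $L$, $C$ are integers, and are polynomials in $t$. Let $\mathcal X$ be the list of the $J$ elements $w_i^m$ with $1\le i\le t$ and $1\le m\le M$.

The symbol $\EE$ denotes the mean over all epimorphisms $\pi\colon F\to G$, that is, over all generating pairs of $G$. By Gasch\"utz's lemma \cite{gas}, every generating pair of a quotient of $G$ has the same number of generating lifts. So a uniformly random $\pi$ induces a uniformly random epimorphism onto each quotient of $G$.

\

Let $3\le j\le h$. A \emph{factor of level $j$} is a chief factor $V=Y/Y_0$ of $G$ with $N_j'N_j^p\le Y_0<Y\le N_j$ for some prime $p$. Clearly $N_j$ centralizes $V$, but $N_{j-1}$ does not. Indeed, $N_{j-1}$ acts on $A=N_j/N_j'N_j^p$ as a nilpotent group, and $A=[A,N_{j-1}]$. So the Hall $p'$-subgroup of this nilpotent group has no non-zero fixed points on $A$, nor on any composition factor of $A$.

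Use bars for images in $\bar G=G/C_G(V)$. The group $\bar N_{j-1}=\gamma_\infty(\bar N_{j-2})$ is non-trivial and nilpotent. Let $Q\ne1$ be a Sylow $q$-subgroup of it, and put $\bar N=O^q(\bar N_{j-2})$. Then $q\ne p$ and $Q\le\bar N$. Since $Q=[Q,\bar N_{j-2}]$, the group $\bar N$ does not centralize $Q$. We choose once and for all a subgroup $E=E(V)\le Q$ that is minimal subject to being normal in $\bar G$ and not centralized by $\bar N$. Every proper subgroup of $E$ that is normal in $\bar G$ is centralized by $\bar N$, and hence by $E$. In particular $E$ has class at most $2$. Note also that $\bar N$ is generated by $q'$-elements and that $n=\dim_{\FF_p}V\ge2$.

Let $X=V^*\otimes\overline{\FF}_p$, and let $X=\bigoplus_\omega X_\omega$ be its decomposition into homogeneous components for $E$. These are permuted transitively by $G$ and the Galois group together. Let $Z_\omega$ be the subgroup of $E$ acting by scalars on $X_\omega$. Then $G$ acts on the set
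\[
\Omega(V)=\{(\omega,eZ_\omega): e\in E\},
\]
where $\omega$ runs over the components. Define
\[
\Phi_V(g)=\fpr(g,\Omega(V)),\qquad \Psi(V)=\sum_{x\in\mathcal X}\EE\,\Phi_V(\pi(x)).
\]
Thus $0\le\Psi(V)\le J$. This is the number mentioned in the introduction.

Let $I(g)=C_{V^*}([E,g])$. After extension of scalars, $I(g)$ is the sum of the components $X_\omega$ on which $[E,g]$ acts trivially. We call these components \emph{inert} for $g$. If $\omega$ is inert, then $g$ fixes $\omega$ and centralizes $E/Z_\omega$. Therefore $\dim I(g)\le n\Phi_V(g)$.

The homomorphisms $F\to G/Y_0$ that agree with $\pi$ modulo $Y$ are the maps $x\mapsto\pi(x)\delta(x)$ with $\delta\in Z^1(F,V)$. We call them the \emph{lifts}. The non-surjective lifts, if there are any, form a proper affine subspace. If the surjective lifts form a coset of a hyperplane of $Z^1(F,V)$, let $\CC_\pi$ be this hyperplane. Otherwise let $\CC_\pi=Z^1(F,V)$. This space depends only on $\pi$ modulo $Y$, and it has the following property.
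\begin{itemize}
\item[$(*)$] If a linear map on $Z^1(F,V)$ does not vanish on $\CC_\pi$, then each coset of its kernel contains at most $2/3$ of the surjective lifts.
\end{itemize}
This is clear when $\CC_\pi$ is a hyperplane. Otherwise the proportion of non-surjective lifts is at most $1/3$ if $p$ is odd and at most $1/4$ if $p=2$, while a coset of the kernel has density at most $1/p$.

Finally, for $x\in F$ put
\[
Z(x)=\{\lambda\in I(\pi(x)):\ \lambda\pi(x)=\lambda\ \text{ and }\ \lambda(\delta(x))=0\text{ for all }\delta\in\CC_\pi\}
\]
and $z_V(x)=\dim Z(x)/n$. This number depends on $\pi$, and $z_V(x)\le\Phi_V(\pi(x))$.

The first of the two main steps shows that invariable generation forces a gap in the last inequality.

\begin{prop}\label{gap}
For every factor $V$ of level $j\geq3$ and every $\pi$,
\[
\sum_{x\in\mathcal X}\bigl(\Phi_V(\pi(x))-z_V(x)\bigr)\ge\frac\varepsilon4 .
\]
\end{prop}

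\begin{proof}
Let $w\in F$ and $g=\pi(w)$. Let $u(w)$ be the rank of the map $\CC_\pi\to V/V(g-1)$ given by evaluation at $w$. By Lemma \ref{local},
\[
u(w_1)+\dots+u(w_t)\ge\dim\CC_\pi-n\ge n-1\ge n/2 .
\]
Since $t\eta=1/4$, it is enough to prove that
\begin{equation}\label{usage}
\frac{u(w)}n\le\eta+\frac1\varepsilon\sum_{m=1}^M\bigl(\Phi_V(g^m)-z_V(w^m)\bigr).
\end{equation}
We extend scalars to $\overline{\FF}_p$ without changing the notation. By duality, $u(w)$ is the codimension in $C_X(g)$ of
\[
K=\{\lambda\in C_X(g):\lambda(\delta(w))=0\text{ for all }\delta\in\CC_\pi\}.
\]
Put $\nu_m=1+g+\dots+g^{m-1}$, and consider the subspace
\[
R=\sum_{m=1}^M\bigl(I(g^m)\cap C_X(g^m)\bigr)\nu_m
\]
of $C_X(g)$. As $\delta(w^m)=\delta(w)\nu_m$, we have $Z(w^m)\nu_m\subseteq K$. Hence
\begin{equation}\label{first}
u(w)\le\dim C_X(g)/R+\sum_{m=1}^M\bigl(\dim I(g^m)-\dim Z(w^m)\bigr).
\end{equation}

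For a cycle $\gamma$ of $g$ on the components, let $X_\gamma=\bigoplus_{\omega\in\gamma}X_\omega$. Let $\varphi_m(\gamma)$ be the proportion of the pairs $(\omega,eZ_\omega)$ with $\omega\in\gamma$ that are fixed by $g^m$. Both this proportion and inertness for $g^m$ are the same for all $\omega\in\gamma$. Call $\gamma$ \emph{bad} if, for some $m\le M$, it is not inert for $g^m$ and $\varphi_m(\gamma)>\varepsilon$. By the definition of $\Phi_V$,
\begin{equation}\label{bad}
\sum_{\gamma\text{ bad}}\dim X_\gamma\le\frac1\varepsilon\sum_{m=1}^M\bigl(n\Phi_V(g^m)-\dim I(g^m)\bigr).
\end{equation}
We claim that if $\gamma$ is not bad, then $R\cap X_\gamma$ has codimension at most $\eta\dim X_\gamma$ in $C_{X_\gamma}(g)$. Together with \eqref{first} and \eqref{bad}, this gives \eqref{usage}.

Let $\ell$ be the length of $\gamma$, let $\omega\in\gamma$, and let $U$ be the irreducible $E$-module occurring in $X_\omega$. Since $E$ is a $q$-group of class at most $2$, representatives of the cosets of $Z_\omega$ form a basis of $\End(U)$. An element $y$ fixing $\omega$ permutes the lines spanned by this basis as it permutes $E/Z_\omega$. Moreover, an $E$-submodule of $X_\omega$ invariant under $y$ has the form $U\otimes U'$, and $y$ acts on it as a tensor product $y_U\otimes y'$.

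\emph{Case 1: $\gamma$ is not inert for any $g^m$ with $m\le M$.} Put $y=g^\ell$. Then $\dim C_{X_\gamma}(g)=\dim C_{X_\omega}(y)$, which proves the claim if $\ell\ge1/\eta$. Suppose that $\ell<1/\eta$, and put $M'=2/\eta^2$. Each of $y,y^2,\dots,y^{M'}$ fixes a proportion at most $\varepsilon$ of $E/Z_\omega$. So the number of orbits of $y$ on $E/Z_\omega$ is at most
\[
(1/M'+M'\varepsilon)|E/Z_\omega|\le\eta^2(\dim U)^2 .
\]
This number bounds the dimension of the centralizer of $y_U$ in $\End(U)$. Hence every eigenspace of $y_U$ has dimension at most $\eta\dim U$. Putting $y'$ in triangular form, we obtain $\dim C_{X_\omega}(y)\le\eta\dim X_\omega$.

\emph{Case 2: there is a least $m\le M$ such that $\gamma$ is inert for $g^m$.} The space $T=C_{X_\gamma}(g^m)$ is $E$-invariant and is a module for a cyclic group of order $m$. Also $T\nu_m\subseteq R$. The dimension of $C_T(g)/T\nu_m$ is at most the number of non-projective Jordan blocks of $g$ on $T$. This is zero unless $p$ divides $m$. In that case put $y=g^{m/p}$. Each non-projective block of $g$ contains a Jordan block of $y$ of size less than $p$, so it suffices to count the latter. There are none if $y$ moves $\omega$, since $y$ then permutes the components in $\gamma$ freely.

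Suppose that $y$ fixes $\omega$ and that $T\cap X_\omega=U\otimes U'$ is non-zero. After rescaling, $y_U^p=1$ and $(y')^p=1$. Let $n_a$ be the number of Jordan blocks of $y_U$ of size $a$. For $a<p$ the endomorphism module of such a block has a trivial direct summand. So $\End(U)$ has at least $\sum_{a<p}n_a^2$ trivial summands. On the other hand, the lines above show that $\End(U)$ is the sum of a free module and $|C_{E/Z_\omega}(y)|$ trivial ones. Since $\gamma$ is neither bad nor inert for $y$,
\[
\sum_{a<p}n_a^2\le\varepsilon(\dim U)^2 .
\]
Thus $U$ is the sum of a free module and a module of dimension at most
\[
p^{3/2}\varepsilon^{1/2}\dim U\le M^{3/2}\varepsilon^{1/2}\dim U=\eta\dim U .
\]
The tensor product of a free module with $U'$ is free. Summing over $\omega\in\gamma$, we find that $y$ has at most $\eta\dim T$ blocks of size less than $p$ on $T$. This proves the claim.
\end{proof}

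For the second step we need a transitive action in which many terms of the series $(N_j)$ are visible. If $\Omega$ is a transitive $G$-set with point stabilizer $H$, let $\Omega_j$ be the set of $N_j$-orbits on $\Omega$. Its point stabilizer is $HN_j$. We say that $j$ is \emph{effective} for $\Omega$ if $HN_{j+1}\ne HN_j$.

\begin{lemma}\label{action}
Let $W$ be a factor of level $k\ge C+3$. There is a transitive $G$-set $\Omega$ for which at least $r$ integers in $[k-C,k]$ are effective, and such that
\[
\sum_{x\in\mathcal X}\EE\fpr(\pi(x),\Omega)\ge\Psi(W)-\frac{2J}r .
\]
\end{lemma}

\begin{proof}
The symbols $E$, $\bar N$, $X_\omega$, $Z_\omega$ refer here to $W$. Put $k'=k-r-2$. We first show that $N_{k'}$ acts non-trivially on every orbit in $\Omega(W)$, apart from some orbits that together contain a proportion at most $1/r$ of the points.

Consider a point $(\omega,eZ_\omega)$ with $e\notin Z_\omega$. Then $E$ is non-abelian, and by minimality $E/Z(E)$ is a chief factor of $\bar G$. The group $\bar N$ centralizes $Z(E)$ and is generated by $q'$-elements, so it does not centralize $E/Z(E)$. By Clifford's theorem $E/Z(E)$ is a semisimple $\bar N$-module with no trivial summand. If $\bar N$ fixes $\omega$, the same is true of the quotient $E/Z_\omega$. In either case $\bar N$ moves the point.

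The remaining points $(\omega,Z_\omega)$ form a proportion $1/|E/Z_\omega|$ of $\Omega(W)$, so we may assume that $|E/Z_\omega|\le r$. Suppose that $N_{k'}$ fixes every $\omega$ in some $G$-orbit. It induces on $E/Z_\omega$ a group of Fitting length at most $r$, so $N_{k-2}$ centralizes $E/Z_\omega$. Since $Z_\omega$ acts by scalars, $\bar N$ centralizes the image of $E$ on $X_\omega$. But $E$ acts faithfully on the sum of the components in a $G$-orbit, so $\bar N$ centralizes $E$, a contradiction.

Now $\Psi(W)$ is a weighted average over the orbits. Hence there is an orbit $\Omega^0$, with point stabilizer $H$ say, on which $N_{k'}$ acts non-trivially and for which
\[
\sum_{x\in\mathcal X}\EE\fpr(\pi(x),\Omega^0)\ge\Psi(W)-J/r .
\]
Divide the integers in $[k-C,k')$ into $r$ intervals of length $L+r$. If each interval contains an effective integer, take $\Omega=\Omega^0$.

Otherwise $HN_i=HN_{i+L+r}$ for some $i\ge k-C$ with $i+L+r\le k'$. Call this subgroup $H^+$. It properly contains $H$, so we can choose a maximal subgroup of $H^+$ containing $H$. Let $P$ be the primitive group induced by $H^+$ on its cosets. Let $D$ be the preimage in $H^+$ of the largest normal subgroup of $P$ of Fitting length at most $L$, and let $\Omega$ be the set of cosets of $D$ in $G$.

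By Lemma \ref{primitive}, an element of $H^+\setminus D$ fixes less than $1/r$ of the cosets of $H$ in $H^+$. Therefore $\fpr(g,\Omega^0)\le\fpr(g,\Omega)+1/r$ for all $g\in G$. The group $N_{i+L+r}$ has transitive, and so non-trivial, image in $P$. Hence $N_{i+r}\not\le D$. The images of $N_i,\dots,N_{i+r}$ in $H^+/D$ are thus non-trivial soluble groups, each the nilpotent residual of the preceding one. So they are distinct, and $i,\dots,i+r-1$ are effective for $\Omega$.
\end{proof}

\begin{prop}\label{climb}
Let $W$ be a factor of level $k\ge C+3$. There is a factor $V$ of level $j\ge k-C$ such that
\[
\sum_{x\in\mathcal X}\EE\,z_V(x)\ge\Psi(W)-\frac\varepsilon8 .
\]
\end{prop}

\begin{proof}
Take $\Omega$ from Lemma \ref{action}, with point stabilizer $H$. Put
\[
\Delta_j(g)=\fpr(g,\Omega_{j-1})-\fpr(g,\Omega_{j+1}).
\]
Since $\fpr(g,\Omega_j)$ is non-increasing in $j$, we have $\Delta_j(g)\ge0$ and $\sum_j\Delta_j(g)\le2$. So there is an effective $j\in[k-C,k]$ with
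\begin{equation}\label{smalldrop}
\sum_{x\in\mathcal X}\EE\,\Delta_j(\pi(x))\le\frac{2J}r .
\end{equation}

The group $N_j/N_{j+1}$ is nilpotent and $N_j\not\le HN_{j+1}$. Hence, for some prime $p$,
\[
U=(N_j\cap HN_{j+1})N_j'N_j^p
\]
is a proper subgroup of $N_j$. It is normalized by $HN_j$. For $\omega\in\Omega_j$ let $U_\omega$ be the corresponding conjugate of $U$. The set $\Omega^\sharp$ of cosets of $HU$ lies between $\Omega_{j+1}$ and $\Omega_j$. Its fibre over $\omega$ is an affine space over $N_j/U_\omega$, on which the stabilizer of $\omega$ acts by affine maps.

Let $Y_0=\bigcap_\omega U_\omega$, and let $V=Y/Y_0$ be a minimal normal subgroup of $G/Y_0$ contained in $N_j/Y_0$. Then $V$ is a factor of level $j$, and $Y_0$ acts trivially on $\Omega^\sharp$. Let $B_\omega\subseteq V^*$ consist of the restrictions to $V$ of the linear functionals on $N_j/U_\omega$. These subspaces are non-zero, and $B_{\omega g}=B_\omega g$.

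Fix $x\in\mathcal X$ and write $g=\pi(x)$. Call $\omega\in\Omega_j$ \emph{still} if $g$ fixes every point of its fibre in $\Omega^\sharp$. In that case $g$ fixes $B_\omega$ pointwise. Let $a$ be the proportion of the points of $\Omega_j$ that are not still, but lie over a fixed point of $g$ in $\Omega_{j-1}$. If $g$ fixes $\omega$ and $\omega$ is not still, then $g$ moves at least half of the fibre. Therefore $a\le2\Delta_j(g)$, and the proportion of still points is at least $\fpr(g,\Omega)-a$. We discard two kinds of still points.

First, let $\tilde E$ be the preimage of $E(V)$ in $N_{j-1}$. Each $\tilde E$-orbit on $\Omega_j$ lies over a single point of $\Omega_{j-1}$. Discard a still point if at least a quarter of its $\tilde E$-orbit is not still. This removes a proportion at most $4a$ of $\Omega_j$. By Lemma \ref{classtwo}, $B_\omega\subseteq I(g)$ for every remaining still point.

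Secondly, discard a still point $\omega$ if the linear map
\[
\Lambda_\omega\colon Z^1(F,V)\to N_j/U_\omega,\qquad\delta\mapsto\delta(x)U_\omega
\]
does not vanish on $\CC_\pi$. To estimate how often this happens, condition on $\pi$ modulo $Y$. This determines $\CC_\pi$, $\Lambda_\omega$ and the action of $g$ on $\Omega_j$, and leaves $\pi$ modulo $Y_0$ uniformly distributed among the surjective lifts. Suppose that $g$ fixes $\omega$. Changing the lift by $\delta$ composes the action of $g$ on the fibre with the translation by $\Lambda_\omega(\delta)$. So the lifts for which $\omega$ is still lie in one coset of $\ker\Lambda_\omega$. If $\Lambda_\omega$ does not vanish on $\CC_\pi$, then by $(*)$ the point $\omega$ is at most twice as likely to be still as not. Hence the expected proportion of points discarded at this stage is at most $2\,\EE\,a$.

Every still point that is left satisfies $B_\omega\subseteq Z(x)$. Lemma \ref{average} now gives
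\[
\EE\,z_V(x)\ge\EE\fpr(\pi(x),\Omega)-7\,\EE\,a\ge\EE\fpr(\pi(x),\Omega)-14\,\EE\,\Delta_j(\pi(x)).
\]
Sum over $x\in\mathcal X$, and use Lemma \ref{action} and \eqref{smalldrop}. The result is at least $\Psi(W)-30J/r=\Psi(W)-\varepsilon/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Propositions \ref{gap} and \ref{climb}, for every factor $W$ of level $k\ge C+3$ there is a factor $V$ of level at least $k-C$ with
\[
\Psi(V)\ge\sum_{x\in\mathcal X}\EE\,z_V(x)+\frac\varepsilon4\ge\Psi(W)+\frac\varepsilon8 .
\]
Start with a factor of level $h$. If $h\ge3+C(8J/\varepsilon+1)$, this step can be made $8J/\varepsilon+1$ times, and it produces a factor with $\Psi(V)>J$. That is impossible, so we may take $f(t)=3+C(8J/\varepsilon+1)$.
\end{proof}

\section{Proof of Theorem \ref{upper}}

We use two consequences of the classification. First, every non-abelian finite simple group $T$ is invariably generated by two elements \cite{kls1,gm}. Secondly, let $k(T)$ be the number of orbits of $\Aut(T)$ on $T$. There is an integer $c_1=c_1(r)$ such that
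\begin{equation}\label{classes}
|T|\le k(T)^{c_1}\quad\text{whenever $T$ has no section $\Alt(r)$.}
\end{equation}
Indeed $k(T)\ge2$, and all but finitely many of these groups are of Lie type and bounded rank. For such a group over $\FF_q$, the order is bounded by a fixed power of $q$, the number of conjugacy classes is at least a constant times $q$ \cite{fg}, and $|\Out(T)|=O(\log q)$.

The next lemma extends the counting argument for direct powers of a simple group in \cite[Section 4]{kls2}.

\begin{lemma}\label{socle}
Let $G$ be a $d$-generated finite group with no section $\Alt(r)$, and let $B=B_1\times\dots\times B_s$ be a product of non-abelian minimal normal subgroups of $G$. There is a set $S\subseteq B$ with $|S|\le c_1d+4$ such that no proper subgroup $H$ with $HB=G$ contains a conjugate of each element of $S$.
\end{lemma}

\begin{proof}
For $i\ne j$, write $i\sim j$ if there is an isomorphism $B_j\to B_i$ that carries the action of $G$ on $B_j$ to a homomorphism $G\to\Aut(B_i)$ agreeing with conjugation modulo $\Inn(B_i)$. There are at most $|B_i|^d$ such homomorphisms, and the kernel $C_G(B_j)$ determines $j$. So for each $i$ there are at most $|B_i|^d$ indices $j\sim i$.

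Put in $S$ two elements whose components invariably generate each simple factor of $B$. Add one element with exactly one non-trivial component in each $B_i$. Then add $e=c_1d+1$ further elements, chosen as follows.

These $e$ elements colour each simple factor $T$ of $B$ by an $e$-tuple of $\Aut(T)$-orbits. We require that, whenever $i\sim j$, no $G$-equivariant bijection between the simple factors of $B_i$ and those of $B_j$ preserves the colours. This can be achieved by colouring the $B_i$ one at a time. If $B_i\cong T^n$, there are at most $n$ equivariant bijections for each $j$, so at most $n|T|^{dn}$ colourings of $B_i$ are forbidden. By \eqref{classes}, the number of available colourings is $k(T)^{en}\ge2^n|T|^{dn}$, which is larger.

Suppose that $HB=G$ and that $H$ contains a conjugate of each element of $S$. Then $K=H\cap B$ contains a $B$-conjugate of each element of $S$. By the choice of the first two elements, $K$ projects onto every simple factor. Hence $K$ is a direct product of full diagonal subgroups, corresponding to a partition of the set of simple factors. The partition is invariant under $H$, and so under $G$.

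By transitivity and the choice of the third element, no part contains two factors of the same $B_i$. If a part meets both $B_i$ and $B_j$, then the partition defines a $G$-equivariant bijection between their factors, and $K$ projects onto the graph of an $H$-equivariant isomorphism $B_j\to B_i$. As $G=HB$, we get $i\sim j$. Moreover the bijection preserves the colours, a contradiction. So all parts are singletons, $K=B$ and $H=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $d=d(G)\geq1$. We argue by induction on $h^*(G)$. Factoring out $\frat(G)$ does not change $d_I(G)$ and does not increase $h^*(G)$, so assume that $\frat(G)=1$. The generalized Fitting subgroup is then the socle $A\times B$, where $A$ is abelian and complemented, and $B$ is a product of non-abelian minimal normal subgroups. If $K$ is a complement to $A$ and $a_1k_1,\dots,a_dk_d$ generate $G$, with $a_i\in A$ and $k_i\in K$, then $a_1,\dots,a_d$ generate $A$ as a normal subgroup.

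Take preimages of invariable generators of $G/AB$, preimages of the set given by Lemma \ref{socle} for $BA/A\le G/A$, and the elements $a_1,\dots,a_d$. Suppose that a subgroup $H$ contains a conjugate of each of these. Then $HAB=G$, and hence $HA=G$. So $H\cap A$ is normal in $G$ and contains the $a_i$, which gives $H=G$. Therefore
\[
d_I(G)\le d_I(G/AB)+(c_1+1)d+4,
\]
and we may take $c(r)=c_1+5$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{lower}.

Suppose that the soluble groups in $\VV$ have Fitting length at most $h$. Every finite group embeds in an alternating group, so $\Alt(r)\notin\VV$ for some $r$, and no member of $\VV$ has $\Alt(r)$ as a section.

The nonsoluble length of a finite group is the least number of insoluble factors in a normal series whose factors are either soluble or direct products of non-abelian simple groups. Khukhro and Shumyatsky \cite{ks} proved that it is bounded in terms of the largest Fitting length of a soluble subgroup. So the groups in $\VV$ have nonsoluble length at most some $\lambda$. The soluble factors of such a series belong to $\VV$, and therefore $h^*(G)\le h_0=(\lambda+1)h+\lambda$ for all $G\in\VV$.

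By Theorem \ref{upper}, every finite continuous quotient of a $d$-generated pro-$\VV$ group is invariably generated by $c(r)h_0d$ elements, and so the group itself is. This proves (1) and the final assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{powers}]
We use the following observation. If a finite group maps onto a soluble group, then a minimal subgroup that does so is soluble, because the kernel lies in its Frattini subgroup.

Suppose that the finite soluble continuous sections of $G$ have Fitting length at most $h$. Let $\VV$ be the variety generated by the finite continuous quotients of $G$. By the observation, a soluble member of $\VV$ is a quotient of a soluble subgroup of a direct product of such quotients. So it has Fitting length at most $h$. Closed subgroups of Cartesian powers of $G$ are pro-$\VV$, and Theorem \ref{main} applies.

Conversely, let $K$ be the closed subgroup of $G^{G\times G}$ generated by the two coordinate projections $G\times G\to G$. For every finite continuous section $S$ of $G$, the group $K$ maps onto the free group of rank $2$ in the variety generated by $S$. If $K$ is FIG and $S$ is soluble, then by Theorem \ref{lower} the Fitting length of $S$ is at most $f(d_I(K))$.

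Finally, a finite soluble continuous section of $\GL_n(R)$ is a quotient of a soluble subgroup of $\GL_n(R/I)$, for some open ideal $I$. Reduction modulo the radical of the finite ring $R/I$ has nilpotent kernel. Its image lies in a product of general linear groups of degree $n$ over fields. By Zassenhaus's theorem, the soluble subgroups of such a product have derived length bounded in terms of $n$. So the first part applies to $\GL_n(R)$.
\end{proof}

\end{document}
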